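# Bid a quarter of your value: a short proof of the welfare guarantee for proportional allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis and Voudouris proved that the proportional allocation mechanism attains at least half of the optimal social welfare at every coarse-correlated and every Bayes–Nash equilibrium. We derive both statements from one deterministic inequality and linearity of expectation. A bidder who bids a quarter of her value for a share $z$ earns at least half of that value, minus $z$ times the sum of the other bids. The proof also gives a guarantee that tends to $3/4$ when the optimal shares are small, and it improves the smoothness constant of the mechanism from $2-\sqrt3$ to the optimal $1/2$. A variant recovers the best known bound for bidders with budgets.

## 1. The theorem

One unit of a divisible resource is shared among $n$ bidders. An *allocation* is a vector $x\ge 0$ with $\sum_i x_i\le 1$. Bidder $i$ has a concave, non-decreasing valuation $v_i:[0,1]\to[0,\infty)$. The *social welfare* is $\mathrm{SW}(x)=\sum_i v_i(x_i)$, and $\mathrm{OPT}$ is its optimal value.

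In Kelly's mechanism [6], bidder $i$ bids $b_i\ge0$, pays her bid, and receives the share $d_i=b_i/\sum_j b_j$. If all bids are zero, any allocation may be used. Her utility is $u_i(b)=v_i(d_i)-b_i$. Write $B_{-i}=\sum_{j\ne i}b_j$.

Valuations and bids may be random, with $\mathbb E[\mathrm{OPT}]<\infty$. We call their joint distribution an *equilibrium* if two conditions hold for each bidder $i$.

* **(E)** For each of her possible valuations $v_i$ and every fixed bid $y\ge0$,
$$U_i(v_i):=\mathbb E[u_i(b)\mid v_i]\ \ge\ \mathbb E[u_i(y,b_{-i})\mid v_i].$$
* **(I)** The other bids $b_{-i}$ are independent of $v_i$.

This covers both settings of [1]. A *coarse-correlated equilibrium* is the case of fixed valuations and possibly correlated bids, where (I) is automatic. In a pure or mixed *Bayes–Nash equilibrium*, (E) is the defining condition. There (I) holds because valuations are independent and each bid depends only on its owner's valuation and private randomness.

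**Theorem 1.** *At every equilibrium, and for every allocation $x$, which may depend on all the valuations,*
$$\mathbb E[\mathrm{SW}(d)]\ \ge\ \mathbb E\Big[\sum_i \frac{3-x_i}{4}\,v_i(x_i)\Big].$$
*In particular, since $x_i\le1$, we have $\mathbb E[\mathrm{SW}(d)]\ge\frac12\,\mathbb E[\mathrm{OPT}]$.*

The last statement is the main theorem of Caragiannis and Voudouris [1, Theorems 3.2 and 3.4].

## 2. The proof

**Lemma 2.** *Consider a bidder with valuation $v$, and let $z\in[0,1]$. If the other bids sum to $t$, then the bid $y=v(z)/4$ earns utility at least*
$$\frac{3-z}{4}\,v(z)-zt .$$

*Proof.* If $v(z)=0$, she pays nothing and the claim is clear. Otherwise her share $s=y/(y+t)$ is positive, and
$$v(s)\ \ge\ \Big(1-\frac{z}{4s}\Big)v(z).\tag{1}$$
For $s\ge z$, this follows from monotonicity. For $s<z$, concavity and $v(0)\ge0$ give $v(s)\ge\frac sz\,v(z)$, and $\frac sz+\frac z{4s}\ge1$ because $(2s-z)^2\ge0$.

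Since $v(z)/(4s)=y/s=y+t$, inequality (1) shows that her utility is
$$v(s)-y\ \ge\ v(z)-z(y+t)-y\ =\ \frac{3-z}{4}\,v(z)-zt.\qquad\blacksquare$$

*Proof of Theorem 1.* Let $P=\mathbb E[\sum_j b_j]$ be the expected revenue. It is finite, because (E) with $y=0$ gives $U_i\ge0$ and hence $P\le\mathbb E[\mathrm{OPT}]$.

By (I), $\mathbb E[B_{-i}\mid v_i]=\mathbb E[B_{-i}]\le P$. So (E) and Lemma 2 give
$$U_i(v_i)+zP\ \ge\ \frac{3-z}{4}\,v_i(z)\qquad\text{for all }z\in[0,1].\tag{2}$$
For each valuation profile, put $z=x_i$ in (2) and sum over $i$. Since $\sum_i x_i\le 1$,
$$\sum_i U_i(v_i)+P\ \ge\ \sum_i\frac{3-x_i}{4}\,v_i(x_i).$$
Take expectations. Utilities plus payments equal welfare, so the left side becomes $\mathbb E[\mathrm{SW}(d)]$. $\blacksquare$

Bidder $i$ does not need to know $x_i$ for this argument. Once $v_i$ is fixed, (2) is a numerical inequality that holds for all $z$ at once, so any value may be substituted.

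This completes the proof of the main theorem. The remaining sections compare it with earlier proofs and give two by-products.

## 3. Previous results and what is new

Johari and Tsitsiklis [5] proved the tight ratio $3/4$ for pure Nash equilibria under full information. Three earlier arguments cover coarse-correlated and Bayes–Nash equilibria.

**Syrgkanis and Tardos [8]** obtained the ratio $2-\sqrt3\approx0.268$ with a uniformly random deviation.

**Caragiannis and Voudouris [1]** obtained $1/2$ with the deviation $z\,\mathbb E[B_{-i}]$. They split the expectation according to whether the resulting share exceeds $z$, apply Jensen's inequality conditionally, bound a conditional mean, and minimize over the probability of the event. Their Bayesian theorem uses Jensen's inequality a second time.

**Christodoulou, Sgouritsa and Tang [2, Section 4.1]** gave the simplest previous proof of $1/2$ that I know. Following Feldman, Fu, Gravin and Lucier [4], the bidder draws an independent copy $T'$ of $T=B_{-i}$ and bids $zT'$. One exchanges $T$ and $T'$ in the double expectation and combines the two resulting shares by subadditivity. For the Bayesian theorem, the bidder also draws an independent copy of the other valuations, and a second relabelling recovers the optimum. Their theorem extends to subadditive valuations over several resources, which I do not treat here.

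The three proofs of $1/2$ compare as follows.

| | [1] | [2] | This paper |
|---|---|---|---|
| Deviation | $z\,\mathbb E[B_{-i}]$ | $z$ times a random copy of $B_{-i}$ | $v_i(z)/4$ |
| Depends on the equilibrium | yes | yes | no |
| Key lemma concerns | a random variable | two independent random variables | real numbers |
| Main step | conditioning and Jensen | symmetrization and subadditivity | $(2s-z)^2\ge0$ |
| Extra step for Bayes–Nash | Jensen again | resampling valuations | none |

The simplification is that the distribution of the opposing bids never has to be analysed or sampled. The bid in Lemma 2 does not depend on $t$, and its guarantee is affine in $t$, so it can be averaged directly.

The proof is the main contribution. It also yields two strengthenings that, to my knowledge, are new.

1. If the optimal allocation never gives a bidder more than a share $\delta$, Theorem 1 gives the ratio $(3-\delta)/4$.
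2. The mechanism is $(1/2,1)$-smooth for all concave valuations (Section 4). The proofs in [1, 2] do not show this, because their deviations depend on how the opponents bid.

**Ideas used from elsewhere.** Summing deviation inequalities and cancelling the revenue is the standard method in this area [7, 8]. Bidding a fixed fraction of one's value is familiar from the half-value deviation in first-price auctions [7]. A quarter of the prize is the classical equilibrium bid in the symmetric two-player lottery contest [9], and I claim no novelty for Lemma 2 when $v$ is linear and $z=1$. The quadratic bound in (1) is the one behind the constant $3/4$ for pure equilibria [3, 5].

## 4. The optimal smoothness constant

A mechanism is *$(\lambda,\mu)$-smooth* [8] if, for every valuation profile, there are deviations $y_i$ such that
$$\sum_i u_i(y_i,b_{-i})\ \ge\ \lambda\,\mathrm{OPT}-\mu\sum_i b_i\qquad\text{for every bid vector } b.$$
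The deviation $y_i$ may be random, in which case utility is taken in expectation. It may depend on the valuations and on $b_i$, but not on $b_{-i}$. This property is the hypothesis of the composition theorems of [8], where proportional allocation is shown to be $(2-\sqrt3,1)$-smooth. As in [1, 8], we take the optimum to be attained.

**Corollary 3.** *Proportional allocation with concave valuations is $(1/2,1)$-smooth. If it is $(\lambda,\mu)$-smooth, then $\lambda/\max\{1,\mu\}\le1/2$.*

*Proof.* Let $x$ be optimal and let $y_i=v_i(x_i)/4$. By Lemma 2,
$$u_i(y_i,b_{-i})\ \ge\ \tfrac12 v_i(x_i)-x_i\sum_j b_j .$$
Summing over $i$ proves the first claim.

For the second, we adapt the example in [1, Lemma 3.3]. Take $v_1(s)=s$, $v_2=0$ and $b=(0,\frac14)$, so $\mathrm{OPT}=1$. No bid earns bidder 2 more than $0$. A bid $y$ earns bidder 1 the utility $y/(y+\frac14)-y$, which is at most $\frac14$ because $y\le(y+\frac14)^2$. Hence $\lambda-\mu/4\le\frac14$, and so $\lambda\le(1+\mu)/4\le\frac12\max\{1,\mu\}$. $\blacksquare$

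## 5. Budgets

Now bidder $i$ has a type $\theta_i=(v_i,c_i)$ and may bid at most her budget $c_i$. An equilibrium satisfies (E) and (I) with $\theta_i$ in place of $v_i$, and with deviations restricted to $y\le c_i$. Following [1], the *effective welfare* of a random allocation $x$ is
$$\mathrm{EW}(x)=\sum_i\mathbb E\Big[\min\big\{\mathbb E[v_i(x_i)\mid\theta_i],\ c_i\big\}\Big].$$

For this benchmark, [1] proved the ratio $0.3596$ and [2] improved it to $(3-\sqrt5)/2\approx0.382$. It is also noted in [1] that equilibrium social welfare is at least half of the optimal effective welfare. The constants below are therefore known, and only the proof is new. Our deviation is always affordable, so it needs neither the case of unaffordable bids in [1] nor the truncation of bid distributions in [2].

**Theorem 4.** *At every equilibrium with budgets, and for every random allocation $x$,*
$$\mathbb E[\mathrm{SW}(d)]\ge\tfrac12\,\mathrm{EW}(x)\qquad\text{and}\qquad \mathrm{EW}(d)\ge\tfrac{3-\sqrt5}{2}\,\mathrm{EW}(x).$$

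*Proof.* Let $P<\infty$ be the expected revenue, as before. Fix $\mu\in(0,1]$, a bidder $i$ and her type $\theta_i$. Set
$$z=\mathbb E[x_i\mid\theta_i],\qquad w=\min\{\mathbb E[v_i(x_i)\mid\theta_i],\,c_i\},\qquad p=\mathbb E[b_i\mid\theta_i].$$
Averaged over types and summed over bidders, $w$ becomes $\mathrm{EW}(x)$, $p$ becomes $P$, and $z$ becomes at most $1$.

Jensen's inequality gives $w\le v_i(z)$. The bid $y=\mu w/(1+\mu)^2$ is affordable, since $y\le w\le c_i$. Suppose $w>0$, and let $s=y/(y+t)$ be her share when the other bids sum to $t$. Then
$$v_i(s)+\frac{\mu zy}{s}\ \ge\ 2\sqrt{\mu yw}\ =\ \frac{2\mu}{1+\mu}\,w .$$
For $s\ge z$, this holds because $v_i(s)\ge w$ and $\mu\le1$. For $s<z$, it follows from $v_i(s)\ge\frac sz w$ and the arithmetic–geometric mean inequality. Since $y/s=y+t$ and $z\le1$,
$$v_i(s)-y\ \ge\ \frac{2\mu}{1+\mu}\,w-(1+\mu)y-\mu zt\ =\ \frac{\mu}{1+\mu}\,w-\mu zt .$$
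By (E) and (I),
$$U_i(\theta_i)\ \ge\ \frac{\mu}{1+\mu}\,w-\mu zP.\tag{3}$$
This also holds when $w=0$, because $U_i(\theta_i)\ge0$.

For the first claim, take $\mu=1$ in (3), average over types, sum over bidders, and add $P$ to both sides.

For the second, take $\mu=(\sqrt5-1)/2$, so that $\mu/(1+\mu)=1-\mu$. The bidder's conditional expected value at equilibrium is $U_i(\theta_i)+p$, and
$$\min\{U_i(\theta_i)+p,\ c_i\}\ \ge\ (1-\mu)w+\mu p-\mu zP .$$
The first term of the minimum satisfies this bound by (3) and $p\ge\mu p$. The second satisfies it because $c_i\ge w$ and $c_i\ge p$. Averaging over types and summing over bidders gives
$$\mathrm{EW}(d)\ \ge\ (1-\mu)\,\mathrm{EW}(x)+\mu P-\mu P\ =\ \tfrac{3-\sqrt5}{2}\,\mathrm{EW}(x).\qquad\blacksquare$$

## References

1. I. Caragiannis and A. A. Voudouris. Welfare guarantees for proportional allocations. *Theory of Computing Systems* 59, 2016. arXiv:1402.3447. Statement numbers refer to the arXiv version.
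2. G. Christodoulou, A. Sgouritsa and B. Tang. On the efficiency of the proportional allocation mechanism for divisible resources. *Theory of Computing Systems* 59, 2016. arXiv:1507.07011.
3. J. R. Correa, A. S. Schulz and N. E. Stier-Moses. The price of anarchy of the proportional allocation mechanism revisited. *WINE*, 2013.
4. M. Feldman, H. Fu, N. Gravin and B. Lucier. Simultaneous auctions are (almost) efficient. *STOC*, 2013. arXiv:1209.4703.
5. R. Johari and J. N. Tsitsiklis. Efficiency loss in a network resource allocation game. *Mathematics of Operations Research* 29, 2004.
6. F. P. Kelly. Charging and rate control for elastic traffic. *European Transactions on Telecommunications* 8, 1997.
7. T. Roughgarden, V. Syrgkanis and É. Tardos. The price of anarchy in auctions. *Journal of Artificial Intelligence Research* 59, 2017. arXiv:1607.07684.
8. V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. *STOC*, 2013. arXiv:1211.1325.
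9. G. Tullock. Efficient rent seeking. In *Toward a Theory of the Rent-Seeking Society*, Texas A&M University Press, 1980.
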